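\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,longtable}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\sq}{\sqrt q}

\begin{document}
\title{Two-Variable Generalizations of All 130 of Slater's Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rogers-Ramanujan identities; Bailey pairs; $q$-difference equations; quintuple product; integer partitions}
\subjclass[2020]{11P84, 33D15, 05A19, 39A13}

\begin{abstract}
Sills accounted for 71 of Slater's 130 identities with three multiparameter Bailey pairs and their $q$-difference equations, and left the other 59 open. We obtain two-variable generalizations of all 130 from one pair and one family of equations. We also find every solution of Sills's standard system, for every order $K$. At $x=1$ its fundamental matrix consists of the characters of the Virasoro minimal model $M(K+1,2K+1)$, and quintuple products of every modulus occur as values of its solutions. An infinite family of partition identities with quintuple products follows.
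\end{abstract}
\maketitle

\section{Introduction}
Let $0<|q|<1$, and fix a logarithm of $q$ so that fractional powers are defined. For $n\in\mathbb Z$ we write
\[
(z;q)_\infty=\prod_{j\ge0}(1-zq^j),\qquad (z;q)_n=\frac{(z;q)_\infty}{(zq^n;q)_\infty},\qquad
(z_1,\dots,z_r;q)_n=\prod_{j=1}^r(z_j;q)_n ,
\]
and we omit the base when it is $q$.

Behind the Rogers-Ramanujan identities lies the two-variable identity
\begin{equation}\label{RRx}
\sum_{n\ge0}\frac{x^nq^{n^2}}{(q)_n}
=\frac1{(x)_\infty}\sum_{r\ge0}(-1)^rx^{2r}q^{r(5r-1)/2}(1-xq^{2r})\frac{(x)_r}{(q)_r}.
\end{equation}
It has a single series on each side. The series on the right becomes a theta series as $x\to1$. Moreover, the common value is one component of a solution of the case $K=2$ of the Rogers-Selberg system \cite[Chapter 7]{A76}
\begin{equation}\label{RS}
J_i(x)-J_{i-1}(x)=(xq)^{i-1}J_{K+1-i}(xq)\quad(1\le i\le K),\qquad J_0=0 .
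\end{equation}

Slater \cite{Sl51,Sl52} used the method of Bailey \cite{B49} to compile 130 identities of Rogers-Ramanujan type in the single variable $q$. We use her numbering, and the corrected statements in \cite[Appendix]{S03} and \cite{MSZ1}. Sills \cite{S07} asked how much of her list has the structure seen in \eqref{RRx}. With three multiparameter Bailey pairs and their $q$-difference equations he reached 71 entries, counting linear combinations and sign variants. He named two obstacles to the remaining 59. One is a limiting case of Bailey's lemma connected with overpartitions, and the other is the presence of quintuple products. We remove both.

\begin{theorem}\label{main}
Each of Slater's $130$ identities has a two-variable generalization with the following properties. For sixteen entries it is a sum of two identities with these properties.
\begin{enumerate}
\item It comes from the Bailey pair of Definition~\ref{MBP}. Its left side is a single $q$-hypergeometric series, and its right side is an infinite product times a single well-poised series.
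\item Its value is a linear combination of $K\le4$ functions which satisfy a closed first order system of $q$-difference equations in $x$.
\item At one value of $x$ the left side is Slater's series term by term, except possibly for the initial term, and the well-poised series is a finite linear combination of theta series.
\end{enumerate}
For $119$ entries, $x$ is the parameter of the Bailey pair, as it is in \cite{S07}.
\end{theorem}

In the other eleven entries the well-poised series is bilateral. For example, Slater's (125) is the case $x=\sq$ of
\begin{equation}\label{ex125}
\sum_{n\ge0}\frac{(xq;q^3)_n\,q^{n^2+2n}}{(x)_n(q)_{2n+1}}
=\frac1{(q)_\infty}\sum_{r\in\mathbb Z}(-x)^rq^{r(27r+11)/2}(1-q^{6r+2})\frac{(q^3/x;q^3)_r}{(xq^2;q^3)_r}.
\end{equation}

Our second result explains why the quintuple products were missed. After an infinite product is removed, the equations for Sills's standard pair are \eqref{RS} in base $q^d$. He uses only the solution that is a power series in $x$. The quintuple products belong to other solutions of the same equations.

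\begin{theorem}\label{second}
For every $K\ge1$, all solutions of \eqref{RS} are given by an explicit $K\times K$ matrix $G$, which is a power series in $x^{-1/2}$.
\begin{enumerate}
\item At $x=1$ the entries of $G$ are, up to signs and powers of $q$, the $K^2$ characters of the Virasoro minimal model $M(K+1,2K+1)$.
\item In base $q^3$, the matrix $G$ carries the quintuple products of modulus $2K+2$, placed at $x=\infty$, to those of modulus $2K+1$ at $x=1$.
\item For $K=3$, the inverse of $G$ at $x=1$ yields Slater's series {\rm(80)--(82)} and {\rm(117)--(119)}.
\end{enumerate}
\end{theorem}

The precise statements are Theorems \ref{allsol}, \ref{Phi}, \ref{values} and Proposition \ref{K3}.

Several ingredients are due to others. The closed evaluations in \S\ref{eval} go back to Bailey and Slater. Mc Laughlin, Sills and Zimmer \cite{MSZ2} observed that most of Slater's pairs admit free parameters, and they wrote down the pair behind \eqref{ex125}. They did not consider $q$-difference equations. The equations of \S\ref{qde} extend those of Andrews \cite{A68} for unilateral well-poised series. The finite rank of such systems for bilateral series is part of the theory of Aomoto and Ito \cite{AI}. Sills \cite{S03} gave generalizations of all 130 series of a different kind, which satisfy nonhomogeneous equations and generate polynomial identities. To our knowledge, the treatment of the whole list in the form \eqref{RRx} is new, and so is the solution of \eqref{RS} for all $K$ in Theorem \ref{second}.

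Bailey's lemma is recalled in \S\ref{back}, and the pair and its equations are set up in \S\ref{pair}. Two-variable identities are derived in \S\ref{two}. They are specialized in \S\ref{slater}, where both theorems are proved. Partition identities appear in \S\ref{ptn}, and \S\ref{concl} records what is not covered.

\section{Background}\label{back}
\begin{definition}
Two sequences $\alpha_r$, $\beta_n$ indexed by $\mathbb Z$ form a \emph{Bailey pair relative to $A$} if
\begin{equation}\label{BP}
\beta_n=\sum_{r\le n}\frac{\alpha_r}{(q)_{n-r}(Aq)_{n+r}} .
\end{equation}
We allow two situations. In the \emph{unilateral} case, $\alpha_r=0$ for $r<0$. In the \emph{bilateral} case, $A=q^m$ for a positive integer $m$. The sum is finite in both.
\end{definition}

For nonzero $\rho_1,\rho_2\notin q^{\mathbb Z}$ put
\[
\delta_n=(\rho_1,\rho_2)_n\Big(\frac{Aq}{\rho_1\rho_2}\Big)^n,\qquad
\gamma_r=\frac{\delta_r}{(Aq/\rho_1,Aq/\rho_2)_r},\qquad
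\Pi=\frac{(Aq/\rho_1,Aq/\rho_2)_\infty}{(Aq,Aq/\rho_1\rho_2)_\infty}.
\]
Either $\rho_j$ may be infinite. In particular,
\begin{equation}\label{delta}
\delta_n=(\rho)_n(-Aq/\rho)^nq^{\binom n2}\ \text{ for }(\rho_1,\rho_2)=(\rho,\infty),\qquad
\delta_n=A^nq^{n^2}\ \text{ for }\rho_1=\rho_2=\infty .
\end{equation}

\begin{theorem}[Bailey's lemma]
For every Bailey pair relative to $A$,
\begin{equation}\label{BL}
\sum_n\delta_n\beta_n=\Pi\sum_r\gamma_r\alpha_r ,
\end{equation}
provided that the double series obtained by substituting \eqref{BP} on the left converges absolutely.
\end{theorem}

This is the $q$-Gauss sum applied to the inner sum over $n$. See \cite{B49}, and \cite{J} for the bilateral case.

We also need the quintuple product identity \cite[Exercise 5.6]{GR}:
\begin{equation}\label{QPI}
\Omega(w,\zeta):=\sum_{r\in\mathbb Z}w^{r(3r+1)/2}(\zeta^{-3r}-\zeta^{3r+1})
=(w,\zeta,w/\zeta;w)_\infty(w\zeta^2,w/\zeta^2;w^2)_\infty .
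\end{equation}
We call $\Omega(q^M,q^i)$ a quintuple product of modulus $M$.

\section{One Multiparameter Bailey Pair and Its $q$-Difference Equations}\label{pair}
\subsection{Definition of the pair}
For $0<|p|<1$, an integer $h$, and a list $\bb=(b_1,\dots,b_\lambda)$, put
\begin{equation}\label{w}
w_r(a,\bb,h)=(ap)^{hr}\Big((-1)^rp^{\binom r2}\Big)^{2h-\lambda}\prod_{j=1}^\lambda\frac{(b_j;p)_r}{(ap/b_j;p)_r\,b_j^{\,r}}\qquad(r\in\mathbb Z).
\end{equation}
Multiplying two such weights joins the lists and adds the values of $h$. Letting an entry tend to $\infty$ deletes it. Letting an entry tend to $0$ deletes it and lowers $h$ by one. If $b_1=a$, then $w_r=0$ for $r<0$. We always make this specialization before any other.

\begin{definition}\label{MBP}
Let $d,e,k$ be positive integers, and put $p=q^{d/e}$, $A=a^e$ and $K=d(e-1)+k$. Assume that $b_1=a$, or that $A$ is a positive integer power of $q$. Let
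\[
\alpha_{dr}=\frac{1-ap^{2r}}{1-a}\,p^{-r}\,w_r(a,\bb,k-d+1),
\]
let $\alpha_n=0$ when $d\nmid n$, and define $\beta_n$ by \eqref{BP}.
\end{definition}

The standard, Euler and Jackson-Slater pairs of \cite{S07} are the cases $\bb=(a)$, $(a,-a)$ and $(a,\sqrt p)$, with the same $(d,e,k)$.

The factor $\gamma_r$ is a weight of the same kind. For finite $\rho$, let $\cc(\rho)$ list the $de$ numbers $c$ with $c^e\in\{\rho,\rho q,\dots,\rho q^{d-1}\}$. Let $\cc(\infty)$ be empty, and let $\cc$ be $\cc(\rho_1)$ joined with $\cc(\rho_2)$. With products taken over $\cc(\rho)$,
\[
\prod(c;p)_r=(\rho)_{dr},\qquad \prod(ap/c;p)_r=(Aq/\rho)_{dr},\qquad \prod c=(-1)^{d(e-1)}\rho^dq^{\binom d2}.
\]
Hence
\begin{equation}\label{gamma}
\gamma_{dr}=w_r(a,\cc,de),\qquad
\frac{(q,Aq)_n}{(q)_{n-dr}(Aq)_{n+dr}}=w_r\big(a,\cc(q^{-n}),0\big).
\end{equation}

\subsection{Explicit evaluations}\label{eval}
Suppose that $k=d+1$ and $\lambda+de\le4$. By the second formula in \eqref{gamma}, the sum \eqref{BP} is then a case of Bailey's ${}_6\psi_6$ sum \cite[(II.33)]{GR}. This sum and its limits give the following known values \cite{B49,Sl51,MSZ2}. The triple on the left is $(d,e,k)$.
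\begin{align*}
&(1,1,1),\ \bb=(a,b):&\beta_n&=\frac{b^{-n}}{(q,aq/b)_n},\\
&(1,1,2),\ \bb=(a,b):&\beta_n&=\frac{1}{(q,aq/b)_n},\\
&(2,1,3),\ \bb=(a,b):&\beta_n&=\frac{(aq/b;q^2)_n}{(q,aq/b)_n(aq;q^2)_n},\\
&(1,2,2),\ \bb=(a,b):&\beta_n&=\frac{(-ap/b;p)_{2n}}{(q,a^2q/b^2)_n(-ap;p)_{2n}},\\
&(1,3,2),\ \bb=(a):&\beta_n&=\frac{(ap;p)_{3n}}{(q)_n(a^3q)_{2n}},\\
&(3,1,4),\ \bb=(b):&\beta_n&=\frac{(a^2/b;q^3)_n}{(a)_{2n}(aq/b)_n}\qquad(b=a\text{ or }a\in\{q,q^2\}).
\end{align*}
In every case $\beta_n=0$ for $n<0$. Letting $b\to0$ in the third and fourth lines gives the cases $(2,1,2)$ and $(1,2,1)$ with $\bb=(a)$.

\subsection{$q$-Difference equations}\label{qde}
In this subsection $h=K+1$, and $\bb$ is any list with fewer than $2h$ entries. For $i\in\mathbb Z$ let
\begin{equation}\label{H}
H_i(a,\bb)=\sum_{r\in\mathbb Z}w_r(a,\bb,h)\,\big(p^{-ir}-a^ip^{ir}\big).
\end{equation}
The terms decay like $|p|^{(2h-\lambda)r^2/2}$, up to an exponential factor. So $H_i$ is meromorphic in the parameters. Clearly $H_0=0$ and $H_{-i}=-a^{-i}H_i$.

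\begin{theorem}\label{master}
Split $\bb$ into a list $\bb'$ with $\mu$ entries and a list $\bb''$. Put
\[
C(v)=\prod_{b\in\bb'}(1-bv)=\sum_jC_jv^j,\qquad B(v)=\prod_{b\in\bb''}(1-v/b)=\sum_jB_jv^j .
\]
Let a star indicate that $a$ and the entries of $\bb'$ are multiplied by $p$. Then for all $i\in\mathbb Z$,
\begin{equation}\label{ME}
B(ap)\sum_jC_jH_{i-j}=C(1)\sum_jB_j(ap)^jH^*_{i+h-\mu-j}.
\end{equation}
\end{theorem}

\begin{proof}
Put $\xi=p^{-r}$ and $\eta=ap^{r+1}$. From \eqref{w},
\[
\frac{w^*_r}{w_r}=\xi^{\mu-h}\frac{B(ap)\,C(1/\xi)}{C(1)\,B(\eta)},\qquad
\frac{w_{r+1}}{w_r}=\Big(\frac\eta\xi\Big)^{h-\mu}\frac{B(\xi)\,C(1/\xi)}{B(\eta)\,C(1/\eta)} .
\]
Replace $r$ by $r+1$ in the second half of \eqref{H}. The left side of \eqref{ME} becomes
\[
B(ap)\sum_r\big(w_r\,\xi^iC(1/\xi)-w_{r+1}\,\eta^iC(1/\eta)\big)
=C(1)\sum_rw_r^*\big(\xi^{i+h-\mu}B(\eta)-\eta^{i+h-\mu}B(\xi)\big).
\]
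Expanding $B$ and using $\xi\eta=ap$ gives the right side.
\end{proof}

For $\bb=\bb'=(a)$ and $p=q$, equation \eqref{ME} with $i$ replaced by $1-i$ is \eqref{RS}, where $a=xq$ and $J_i=H_i/(a)_\infty$. In general the equations close up in the same way.

\begin{corollary}\label{closed}
\begin{enumerate}
\item Every $H_i$ is a linear combination of $H_1,\dots,H_K$. The coefficients are polynomials in $a^{\pm1}$ and the $1/b_j$.
\item Suppose that $bb'\neq a$ for all $b,b'\in\bb'$, equal or not. Then $H_1,\dots,H_K$ are linear combinations of $H_1^*,\dots,H_K^*$ with coefficients rational in the parameters.
\item Let $H_i^+$ be $H_i$ with one entry $b$ replaced by $bp$, and with $a$ unchanged. Then
\[
(1-b)(1-a/b)H_i^+=H_{i+1}-(b+a/b)H_i+aH_{i-1}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Take $\bb'$ empty in \eqref{ME}, use $H_i+a^iH_{-i}=0$, and replace $a$ by $a/p$. This gives
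\[
\sum_jB_ja^j\big(H_{h+i-j}+(a/p)^iH_{h-i-j}\big)=0\qquad(i\ge0).
\]
The coefficient of $H_{h+i}$ is $1$, or $2$ when $i=0$. Since $j<2h$, every other index is less than $h+i$ in absolute value. Now use induction.

(2) Define a linear map on Laurent polynomials by $\mathcal L(v^{-i})=H_i$. It changes sign under $v\mapsto1/(av)$. By \eqref{ME}, its values on multiples of $C(v)$ are combinations of the $H_j^*$. Hence so are its values on multiples of $C(1/(av))$. These two Laurent polynomials are coprime by hypothesis, so the same holds for all values of $\mathcal L$. Now apply (1).

(3) Replacing $b$ by $bp$ multiplies $w_r$ by $(p^{-r}+ap^r-b-a/b)/((1-b)(1-a/b))$.
\end{proof}

\section{Two-Variable Rogers-Ramanujan Type Identities}\label{two}
\subsection{Insertion into Bailey's lemma}
Take the pair of Definition \ref{MBP}. Assume that $|Aq/\rho_1\rho_2|<1$ and that $\bb\cup\cc$ has fewer than $2K+2$ entries. The factor $1/((q)_{n-r}(Aq)_{n+r})$ is bounded, and it vanishes unless $n\ge|r|-O(1)$. So the decay noted after \eqref{H} makes all the double series below absolutely convergent.

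\begin{definition}
For $i\in\mathbb Z$, let $Q_i=\Pi\,H_i(a,\bb\cup\cc)/(1-a)$.
\end{definition}

The next theorem contains the identities $F=Q$ of \cite[\S4]{S07}. They are the case $P=1$, $\rho_1=\rho_2=\infty$ for his three lists $\bb$.

\begin{theorem}\label{FQ}
Let $P=1$, or let $\rho_2=\infty$ and let $P$ be any polynomial. There is a polynomial $\widehat P$ of the same degree, with coefficients polynomial in $A$, such that
\begin{equation}\label{FQeq}
\sum_n\delta_n\beta_nP(q^{-n})=\Pi\sum_r\gamma_r\alpha_r\,\widehat P(q^{-r}+Aq^r).
\end{equation}
The right side is a linear combination of $Q_1,\dots,Q_K$. The coefficients are polynomials in $a^{\pm1}$ and the reciprocals of the entries of $\bb\cup\cc$.
\end{theorem}

\begin{proof}
For $P=1$, \eqref{FQeq} is \eqref{BL}. Let $\rho_2=\infty$, and write $Y=q^{-n}$ and $\omega_r=q^{-r}+Aq^r$. We have
\[
(1-q^{n-r})(1-Aq^{n+r})=(Y+A/Y-\omega_r)/Y .
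\]
So whenever $(\alpha_r,\beta_n)$ is a Bailey pair, so is $\big(\omega_r\alpha_r,\ (Y+A/Y)\beta_n-Y\beta_{n-1}\big)$. Also $\delta_{n+1}/\delta_n=Aq(1-Y/\rho_1)/Y^2$. A shift of $n$ therefore gives
\[
\sum_n\delta_nP(Y)\big((Y+A/Y)\beta_n-Y\beta_{n-1}\big)=\sum_n\delta_n\beta_n\,(LP)(Y),
\]
where
\[
(LP)(Y)=YP(Y)+\frac AY\Big(P(Y)-(1-Y/\rho_1)P(Y/q)\Big).
\]
The operator $L$ sends a monic polynomial to a monic polynomial of one degree higher. Hence $P=\widehat P(L)1$ for a unique polynomial $\widehat P$. Applying \eqref{BL} to $\widehat P(\omega_r)\alpha_r$ gives \eqref{FQeq}.

Now put $\xi=p^{-r}$ and $\eta=ap^r$. By \eqref{gamma},
\[
(1-a)\gamma_{dr}\alpha_{dr}=(\xi-\eta)\,w_r(a,\bb\cup\cc,K+1),\qquad \omega_{dr}=\xi^e+\eta^e .
\]
An antisymmetric polynomial in $\xi,\eta$ is a combination of the $\xi^i-\eta^i$ with coefficients polynomial in $\xi\eta=a$. Corollary \ref{closed}(1) completes the proof.
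\end{proof}

\begin{remark}\label{Yinv}
For $(d,e,k)=(1,2,2)$ and $\bb=(a)$, we may let $P$ contain a term $Y^{-1}$. Indeed, $u_n=\delta_n\beta_n$ satisfies
\[
(1-q^n)(1+aq^n/p)(1+aq^n)\,u_n=a^2q^n(q^{n-1}-1/\rho_1)\,u_{n-1}.
\]
Multiply by $q^{-2n}$ and sum over $n$:
\[
\sum_nu_n\Big(\frac{(Y-1)(Y+a/p)(Y+a)}{Y}-\frac{a^2}{q}\Big(1-\frac Y{\rho_1}\Big)\Big)=0 .
\]
The coefficient of $Y^{-1}$ is $-a^2/p$. So $Y^{-1}$ can be replaced under the sum by a quadratic polynomial in $Y$.
\end{remark}

\subsection{All solutions of the standard system}
Fix $K\ge1$, and put $\ell=K+1$ and $N=2K+1$. Let $U$ be the $K\times K$ matrix with ones just above the diagonal and zeros elsewhere, and let $D$ be its transpose. Define
\begin{equation}\label{G}
T(s)=(I-sU)(I-sD),\qquad G(s)=G(s;q)=T(s)\,T(sq)\,T(sq^2)\cdots .
\end{equation}
The matrix $G(s)$ is entire in $s$, with $G(0)=I$ and $\det G(s)=1$.

\begin{theorem}\label{allsol}
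Put $xq=z^2$. The solutions of \eqref{RS} are exactly the functions
\[
J_i=z^i\sum_{m=1}^KG_{im}(q/z)\,c_m(z),\qquad\text{where}\quad c_m(z)=z^{K-1}q^{(\ell-m)/2}c_{\ell-m}(z\sq).
\]
\end{theorem}

\begin{proof}
Write $J_i=z^iv_i(z)$, and define $R$ by $(Rv)_i=q^{(\ell-i)/2}v_{\ell-i}$. Then \eqref{RS} reads
\[
(I-D/z)\,v(z)=z^{K-1}R\,v(z\sq).
\]
We have $RU=q^{-1/2}DR$ and $RD=q^{1/2}UR$. Moving $R$ through the product \eqref{G} gives
\[
R\,G(\sq/z)=(I-D/z)\,G(q/z)\,R .
\]
So the substitution $v(z)=G(q/z)c(z)$ turns the system into $c(z)=z^{K-1}Rc(z\sq)$.
\end{proof}

The condition on $c$ implies $c(z)=z^{2K-2}q^Kc(zq)$. Thus, along a progression $z_0q^{\mathbb Z}$, the vector $v$ is an elementary scalar times $G(q/z)c$ with $c$ constant. The following theorem identifies these vectors with bilateral series. With $u=yq^r$, put
\[
\Phi_i(s,y)=\sum_{r\in\mathbb Z}q^{\ell r^2}y^{2\ell r}(u^i-u^{-i})\,(su,s/u)_\infty,\qquad \Theta_i(y)=\Phi_i(0,y).
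\]
In the notation \eqref{H} with $p=q$, we have $\Phi_i=-y^{-i}(sy,s/y)_\infty H_i\big(y^2,(qy/s)\big)$. In particular, the series in \eqref{ex125} is of this form, with $K=4$ and base $q^3$.

\begin{theorem}\label{Phi}
Let $1\le i,m\le K$. Then
\begin{equation}\label{PhiG}
\Phi_i(s,y)=\sum_{j=1}^KG_{ij}(s)\,\Theta_j(y).
\end{equation}
For $|s|<1$, with Laurent coefficients taken on $|y|=1$,
\begin{equation}\label{Ginv}
\big(G(s)^{-1}\big)_{mi}=[y^i]\,\frac{\Theta_m(y)}{(sy,s/y)_\infty}.
\end{equation}
\end{theorem}

\begin{proof}
Since $(su,s/u)_\infty=(1+s^2-su-s/u)(squ,sq/u)_\infty$, we have
\[
\Phi_i(s)=(1+s^2)\Phi_i(sq)-s\,\Phi_{i+1}(sq)-s\,\Phi_{i-1}(sq),\qquad \Phi_0=0 .
\]
Next,
\[
\Phi_\ell(sq)-s\,\Phi_K(sq)=\sum_rq^{\ell r^2}y^{2\ell r}\big(u^\ell(squ,s/u)_\infty-u^{-\ell}(su,sq/u)_\infty\big).
\]
The first term at $r$ equals the second term at $r+1$, so this sum is zero. Together these relations say that the column $\Phi=(\Phi_1,\dots,\Phi_K)$ satisfies $\Phi(s)=T(s)\Phi(sq)$. Iterating gives \eqref{PhiG}.

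Now divide $\Phi_j(s,y)$ by $(sy,s/y)_\infty$. For $r\ge1$, the $r$th term becomes
\[
q^{\ell r^2}y^{2\ell r}(u^j-u^{-j})\,\frac{(sq^{-r}/y)_r}{(sy)_r}.
\]
For $1\le j\le K$, its expansion on $|y|=1$ has only exponents $\ge Nr-j>K$. Symmetrically, the terms with $r\le-1$ have only exponents $<-K$. The term $r=0$ is $y^j-y^{-j}$. So the coefficient of $y^i$ is $1$ if $i=j$ and $0$ otherwise. With \eqref{PhiG}, this proves \eqref{Ginv}.
\end{proof}

The power series solution of \eqref{RS} used in \cite{S07} is Andrews' function
\[
J_{K,i}(x)=\frac1{(xq)_\infty}\sum_{r\ge0}(-1)^rx^{Kr}q^{N\binom{r+1}2-ir}\big(1-x^iq^{(2r+1)i}\big)\frac{(xq)_r}{(q)_r},
\]
which is evaluated there at $x=1$. It can be expressed through theta functions for general $x$.

\begin{corollary}\label{conn}
For $z^2=xq$ and $x\notin q^{\mathbb Z}$,
\[
J_{K,i}(x)=-\frac{z^i}{(q,xq,1/x)_\infty}\sum_{m=1}^KG_{im}(q/z)\,\Theta_m(z).
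\]
\end{corollary}

\begin{proof}
Put $y=z$ and $s=q/z$ in \eqref{PhiG}. Then $(su,s/u)_\infty=(q^{r+1},q^{-r}/x)_\infty$. This vanishes for $r<0$. For $r\ge0$ it equals $(q,1/x)_\infty(-x)^{-r}q^{-\binom{r+1}2}(xq)_r/(q)_r$.
\end{proof}

For $K=2$ a connection formula of this kind was given by Morita \cite{Mo}.

\begin{remark}\label{dual}
Since $T(s)$ is symmetric, the transposed inverse $\widetilde G(s)$ of $G(sq)$ satisfies $\widetilde G(s)=T(s)\widetilde G(s/q)$. So \eqref{Ginv} solves the same system with $q$ replaced by $1/q$. For individual identities, the duality $q\to1/q$ was studied by Andrews \cite{A81} and Sills \cite{S03}.
\end{remark}

\section{Rogers-Ramanujan-Slater Type Identities}\label{slater}
\subsection{Slater's list}
We first give a test for the functions $Q_i$ to reduce to theta series.

\begin{lemma}\label{theta}
In the unilateral case, set aside $b_1=a$, and suppose that $a\in\{1,p\}$ and that no other entry of $\bb\cup\cc$ lies in $p^{\mathbb Z}$. In either case, suppose that the remaining entries consist of
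\begin{itemize}
\item single entries $b$ with $b^2=ap$,
\item pairs $b,b'$ with $bb'=ap$, and
\item at most one entry $b$ with $b^2=a$.
\end{itemize}
Then each $Q_i/\Pi$ is a finite linear combination of theta series $\sum_{r\in\mathbb Z}(\pm1)^rp^{\kappa r^2/2+\tau r}$. Here $\kappa$ is $2K+2$ minus the length of $\bb\cup\cc$, and $a=1$ is understood as a limit.
\end{lemma}

\begin{proof}
Put $u=\sqrt a\,p^r$, and let $\epsilon$ denote a sign. Distribute $(ap)^{(K+1)r}$ as one factor $(ap)^{r/2}$ for each entry and one for each of the $\kappa$ factors $(-1)^rp^{\binom r2}$. Then $w_r$ is the product of the following:
\begin{itemize}
\item $\kappa$ factors $(-1)^rp^{r^2/2}a^{r/2}$;
\item $\epsilon^r$ for each single entry $\epsilon\sqrt{ap}$, and $1$ for each pair;
\item a constant times $\epsilon^r/(u^{-1/2}-\epsilon u^{1/2})$ for an entry $\epsilon\sqrt a$;
\item in the unilateral case, the contribution of $b_1$.
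\end{itemize}
If $a=p$, the last contribution is $1$ for $r\ge0$. If $a\to1$, its quotient by $1-a$ tends to $1/(u^{-1/2}-u^{1/2})$ for $r\ge1$, and an entry $\epsilon\sqrt a$ must have $\epsilon=-1$. In all cases the product of the denominators divides $u^{-i}-u^i$. So the $r$th term of $Q_i/\Pi$ is a finite linear combination $t(r)$ of expressions $(\pm1)^rp^{\kappa r^2/2+\tau r}$. This settles the bilateral case.

Let $a=p$ in the unilateral case, and replace $r$ by $-1-r$, so that $u$ becomes $1/u$. Each single entry has $\epsilon=-1$. Each of the $\kappa$ factors, each single entry, and an entry $\epsilon\sqrt a$ therefore changes sign, while a pair contributes $(-1)^2$. The total sign is $(-1)^{2K+1}$. Since $u^{-i}-u^i$ also changes sign, $t(-1-r)=t(r)$.

Let $a=1$, and replace $r$ by $-r$. Only $u^{-i}-u^i$ and $u^{-1/2}-u^{1/2}$ change sign, so $t(-r)=t(r)$. The actual term at $r=0$ is $\lim_{a\to1}(1-a^i)/(1-a)=i=t(0)/2$.

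In both unilateral cases, then, $Q_i/\Pi=\frac12\sum_{r\in\mathbb Z}t(r)$.
\end{proof}

Table 1 is read as follows.
\begin{itemize}
\item Unmarked rows have $\bb=(a,b)$. Rows marked $*$ are bilateral, with $\bb=(b)$. An entry $b=\infty$ is deleted.
\item The column $\beta_n$ is taken from \S\ref{eval}, with constant factors dropped.
\item In the last column, ``$\rho$: numbers'' lists the Slater numbers obtained from \eqref{delta} with $A=a^e$ and that $\rho$. Only (24) and (30) need two finite parameters.
\item Slater's variable is one of $q^2$, $\pm q$, $\pm q^{1/2}$, $q^{1/3}$, $\pm q^{1/4}$, as the form of her series shows.
\end{itemize}

{\small\renewcommand{\arraystretch}{1.4}
\begin{longtable}{|l|c|c|l|p{5.4cm}|}
\caption{Slater's list}\\
\hline $(d,e,k)$&$a$&$b$&$\beta_n$&$\rho$: Slater numbers\\ \hline\endfirsthead
\hline $(d,e,k)$&$a$&$b$&$\beta_n$&$\rho$: Slater numbers\\ \hline\endhead
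\hline\endfoot
$(1,1,1)$&$1$&$\infty$&$1,0,0,\dots$&$\infty$: 1\\
&$1$&$-1$&$(-1)^n/(q^2;q^2)_n$&$-\sq$: 4\\
&$q$&$\sq$&$q^{-n/2}/[(q)_n(\sq)_{n+1}]$&$\infty$: 5, 9, 52, 84, 85\\ \hline
$(1,1,2)$&$1$&$\infty$&$1/(q)_n$&$-1$: 12;\ \ $(-1,-\sq)$: 24, 30\\
&$q$&$\infty$&$1/(q)_n$&$\infty$: 14, 18;\ \ $-\sq$: 34, 36;\newline $-q$: 8, 13\\
&$q$&$-q$&$1/(q^2;q^2)_n$&$\infty$: 2, 3, 7, 23;\ \ $-\sq$: 25\\
&$q$&$\sq$&$1/[(q)_n(\sq)_{n+1}]$&$\infty$: 38, 39, 83, 86\\ \hline
$(2,1,2)$&$q^2$&$\infty$&$q^{n(n-1)/2}/[(q)_n(q;q^2)_{n+1}]$&$\infty$: 44, 46, 62, 63\\ \hline
$(2,1,3)$&$q^2$&$\infty$&$1/[(q)_n(q;q^2)_{n+1}]$&$\infty$: 59--61;\ \ $-q$: 43, 45;\newline $-q^{3/2}$: 79, 96, 98\\
&$q^2$&$-q^2$&$(-q;q^2)_n/(q)_{2n+1}$&$\infty$: 11, 29, 50, 51, 64;\newline $-q$: 35, 37, 65, 105, 106;\newline $-q^{3/2}$: 70, 130\\
&$q^2$&$q$&$(-q)_n/[(q)_{n+1}(q;q^2)_{n+1}]$&$\infty$: 6, 22, 26, 56, 58\\
&$q^2$&$-q$&$(-q^2;q^2)_n(1-q^{n+1})/(q)_{2n+2}$&$\infty$: 28, 49;\ \ $-q^{3/2}$: 68\\
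&$1$&$-q$&$(-1;q^2)_n(1+q^n)/(q)_{2n}$&$\infty$: 54;\ \ $-\sq$: 71;\newline $-1$: 101--104\\ \hline
$(1,2,1)$&$\sq$&$\infty$&$(-1)^nq^{n^2/2}/[(q^2;q^2)_n(-\sq)_{n+1}]$&$\infty$: 15, 19, 95, 97, 100\\ \hline
$(1,2,2)$&$1$&$\infty$&$1/[(q^2;q^2)_n(-\sq)_n]$&$-\sq$: 16, 20;\ \ $\sq$: 21\\
&$\sq$&$\infty$&$1/[(q^2;q^2)_n(-\sq)_{n+1}]$&$\infty$: 31--33;\ \ $-q$: 17, 94, 99\\
&$\sq$&$-\sq$&$(\sq)_n/[(q^2;q^2)_n(-\sq)_{n+1}]$&$\infty$: 27, 87\\
&$1$&$-q^{1/4}$&$(q^{1/4};\sq)_{2n}/(q)_{2n}$&$\infty$: 53\\
&$\sq$&$-q^{1/4}$&$(q^{1/4};\sq)_{2n+1}/(q)_{2n+1}$&$\infty$: 55, 57\\ \hline
$(1,3,2)$&$1$&$\infty$&$(p;p)_{3n}/[(q)_n(q)_{2n}]$&$\infty$: 42\\
&$q^{1/3}$&$\infty$&$(p;p)_{3n+1}/[(q)_n(q)_{2n+1}]$&$\infty$: 40\\ \hline
$(3,1,4)$&$q^3$&$\infty$&$(q^3;q^3)_n/[(q)_n(q)_{2n+2}]$&$\infty$: 88--93;\ \ $-q^2$: 73--78;\newline $-q^{3/2}$: 108, 111--116\\ \hline
$(3,1,4)*$&$q$&$\infty$&$1/(q)_{2n}$&$-q$: 81;\ \ $-\sq$: 117, 118\\
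$(3,1,4)*$&$q^2$&$\infty$&$1/(q)_{2n+1}$&$-q$: 80, 82;\ \ $-q^{3/2}$: 119\\
$(3,1,4)*$&$q^2$&$q^{5/2}$&$(q^{3/2};q^3)_n/[(\sq)_n(q)_{2n+1}]$&$\infty$: 124, 125;\ \ $-q$: 107;\newline $-q^{3/2}$: 109, 110\\
\end{longtable}}

\begin{proof}[Proof of Theorem \ref{main}]
Put $Y=q^{-n}$. Table 1 contains 114 Slater numbers. For each of them, dividing her summand by the listed $\delta_n\beta_n$ leaves a polynomial $P(Y)$. Here we may have to shift $n$ by one and disregard the initial term. The only exceptions are (16), (32) and (99), where $P$ also has a term $Y^{-1}$, and Remark \ref{Yinv} covers these. Entry (1), the pentagonal number theorem, is read as an identity with left side $1$.

As an illustration, the row $(2,1,3)$, $a=q^2$, $b=q$ has
\[
\delta_n\beta_n=\frac{(-q)_n\,q^{n^2+2n}}{(q)_{n+1}(q;q^2)_{n+1}}
\]
up to a constant. The choices $P=1$, $Y-q$ and $Y(Y-q)$ give (56), (22) and (26). The choices $P=q$ and $P=2q$ give (58) and (6) without their initial term $1$.

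The other sixteen entries combine two lines of the table.
\begin{itemize}
\item Let $v_n=(-1;q^2)_nq^{n^2}/(q)_{2n}$. The summands of (54) and of (49), the latter shifted, are constant multiples of $(1+q^n)v_n$ and $(1-q^n)v_n$. Their combinations $v_n$ and $q^nv_n$ give (10), (47), (48), (69), (72) and (120)--(123).
\item With $v_n=(-1;q^2)_n(-\sq)_nq^{n^2/2}/(q)_{2n}$, the same argument obtains (66), (67) and (126)--(129) from (71) and (68).
\item Let $p=q^{1/3}$ and $v_n=(p;p)_{3n}q^{n^2+2n}/((q)_n(q)_{2n+1})$. The summands of (40), (42) and (41) are $(Y-p)v_n$, $(Y^2-q)v_n$ and $(Y-p^2)v_n$. The first two multipliers are coprime, so the third is a combination of them with polynomial coefficients.
\end{itemize}

Now we introduce $x$, keeping $P$ and $\rho_1,\rho_2$ fixed. In an unmarked row, replace $a$ by $ax$ and keep $b$. The listed case is then $x=1$. In a marked row, keep $a$ and put $b=aq/x$. The listed cases are then $x=0$ and $x=\sq$. The marked rows contain eleven entries.

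In each row $\beta_n$ remains a finite product, by \S\ref{eval}. So Theorem \ref{FQ} gives property (1), and it writes the value as a combination of $Q_1,\dots,Q_K$, where $K=d(e-1)+k\le4$.

In the unmarked rows, apply Corollary \ref{closed}(2) with $\bb'=(ax)$. In the marked rows, apply parts (3) and (1) of that corollary. Either way $Q_1(x),\dots,Q_K(x)$ are combinations of $Q_1(xp),\dots,Q_K(xp)$ with rational coefficients, because the factor $\Pi/(1-a)$ changes by a rational function. This is property (2).

Finally, every listed case satisfies the hypotheses of Lemma \ref{theta}, as one checks by squaring $b$ and the entries of $\cc$ or multiplying them in pairs. For example, $d=3$, $a=p=q^3$ and $\rho=-q^{3/2}$ give $\cc=(-q^{3/2},-q^{5/2},-q^{7/2})$. The first entry has square $a$, and the other two have product $ap$. The coefficients in Theorem \ref{FQ} are regular at the listed values, so property (3) follows.
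\end{proof}

The resulting combination of theta series is equal to Slater's product side by her theorem. We do not repeat her reductions to product form.

\subsection{The fundamental matrix at $x=1$}
In Theorem \ref{allsol}, the point $x=1$ corresponds to $s=q/z=\pm\sq$, and $x=\infty$ corresponds to $s=0$. The normalized characters of $M(\ell,N)$ are \cite{RC}
\begin{equation}\label{chi}
\chi_{m,j}(q)=\frac1{(q)_\infty}\sum_{r\in\mathbb Z}\big(q^{r(\ell Nr+mN-j\ell)}-q^{(\ell r+m)(Nr+j)}\big)\qquad(0<m<\ell,\ 0<j<N).
\end{equation}
Since $\chi_{m,j}=\chi_{\ell-m,N-j}$ and $N$ is odd, each character has exactly one label with $j$ even.

\begin{theorem}\label{values}
For $1\le i,m\le K$,
\begin{equation}\label{Gchi}
G_{im}(\pm\sq)=(\mp1)^{i-m}q^{(i-m)^2/2}\chi_{m,2i}(q),
\end{equation}
and
\begin{equation}\label{quint}
\sum_{m=1}^KG_{im}(-q^{3/2};q^3)\,q^{-m/2}\,\Omega(q^{2K+2},q^m)=(-q,-q^2;q^3)_\infty\,q^{-i/2}\,\Omega(q^{2K+1},q^i).
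\end{equation}
\end{theorem}

\begin{proof}
Let $\vartheta(y)=(-y\sq,-\sq/y)_\infty$. By Jacobi's triple product identity, $(q)_\infty\vartheta(y)=\sum_nq^{n^2/2}y^n$. Hence $\vartheta(yq^r)=q^{-r^2/2}y^{-r}\vartheta(y)$, and \eqref{PhiG} at $s=-\sq$ reads
\begin{equation}\label{branch}
\sum_{m=1}^KG_{im}(-\sq)\,\Theta_m(y)=\vartheta(y)\sum_{r\in\mathbb Z}q^{Nr^2/2}y^{Nr}\big(y^iq^{ir}-y^{-i}q^{-ir}\big).
\end{equation}
Among $y,\dots,y^K$, the series $\Theta_m$ contains only $y^m$, with coefficient $1$. Taking the coefficient of $y^m$ and replacing $r$ by $-r$ gives
\[
(q)_\infty G_{im}(-\sq)=\sum_rq^{Nr^2/2}\big(q^{-ir+(m-i+Nr)^2/2}-q^{ir+(m+i+Nr)^2/2}\big).
\]
Because $N+1=2\ell$, the two exponents are those of \eqref{chi} with $j=2i$, each increased by $(i-m)^2/2$. Conjugation by $\operatorname{diag}((-1)^i)$ shows that $G_{im}(-s)=(-1)^{i-m}G_{im}(s)$. This proves \eqref{Gchi}.

For \eqref{quint}, replace $q$ by $q^3$ in \eqref{branch} and put $y=\sq$. By \eqref{QPI}, $\Theta_m$ becomes $-q^{-m/2}\Omega(q^{2\ell},q^m)$, and the sum on the right becomes $-q^{-i/2}\Omega(q^N,q^i)$. The factor $\vartheta$ becomes $(-q,-q^2;q^3)_\infty$.
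\end{proof}

With the characters as its coefficients, the theta expansion \eqref{branch} is known from the representation theory of $\widehat{\mathfrak{osp}}(1|2)$ \cite{CFK}. The point here is that these coefficients form the fundamental matrix of \eqref{RS}.

In Table 1, the entries (80)--(82) and (117)--(119) occur at the singular point $x=0$ of their equations. They also occur at $x=1$, in the system \eqref{RS} for the modulus $7$. Let $S_j(q)$ denote the series in Slater's identity $(j)$.

\begin{proposition}\label{K3}
Let $K=3$. Let $E_0,E_1$ be arbitrary, and put $E_{n+2}=(q^n+q^{(n-1)/2})E_n$ and $F_n=q^{(n-1)/2}E_n$. Then, for $|s|<1$,
\begin{equation}\label{row}
(F_0,E_1,E_0)\,G(s)^{-1}=\sum_{n\ge0}\frac{s^n}{(q)_n}\,(F_n,E_{n+1},E_n).
\end{equation}
In particular,
\begin{align*}
(0,1,0)\,G(\sq)^{-1}&=\big(\sq\,S_{82}(q),\ S_{81}(q),\ \sq\,S_{80}(q)\big),\\
(q^{-1/2},0,1)\,G(\sq)^{-1}&=\big(q^{-1/2}S_{118}(\sq),\ S_{119}(\sq),\ S_{117}(\sq)\big).
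\end{align*}
\end{proposition}

\begin{proof}
The left side of \eqref{row} is the only power series $g$ with $g(sq)=g(s)T(s)$ and $g(0)=(F_0,E_1,E_0)$. For the right side, the third component of this equation holds identically. The other two components reduce to
\[
F_1=E_1,\qquad F_{n+2}=E_{n+2}-(1-q^{n+1})F_n,\qquad E_{n+2}=F_n+q^nE_n ,
\]
which follow from the definitions.

If $(E_0,E_1)=(0,1)$, then $E_{2n}=0$ and $E_{2n+1}=q^{\binom n2}(-q)_n$. If $(E_0,E_1)=(1,0)$, then $E_{2n+1}=0$ and $E_{2n}=q^{n^2/2-n}(-\sq)_n$. Now put $s=\sq$.
\end{proof}

This completes the proof of Theorem \ref{second}. Combining \eqref{row} with \eqref{Ginv} gives a second two-variable generalization of these six entries. For instance, when $K=3$ we have $\Theta_2(y)=y^2(y^{-4},q^2y^4,q^2;q^2)_\infty$. So Slater's series (81) is the case $s=\sq$ of
\[
\sum_{n\ge0}\frac{s^{2n}q^{\binom n2}(-q)_n}{(q)_{2n}}=[y^0]\,\frac{(y^{-4},q^2y^4,q^2;q^2)_\infty}{(sy,s/y)_\infty}.
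\]

\section{Partition Identities}\label{ptn}
The power series solution of \eqref{RS} generates the partitions in Gordon's theorem \cite[Theorem 7.5]{A76}. The matrices $G$ and $G^{-1}$ generate partitions as well.

\begin{definition}
For odd $n$, put $\varepsilon(n)=(-1)^{(n-1)/2}$. A partition $\pi_1\ge\dots\ge\pi_t$ into odd parts has \emph{type} $(K,m,i)$ if the numbers
\[
m+\varepsilon(\pi_1)+\dots+\varepsilon(\pi_j)\qquad(0\le j\le t)
\]
all lie in $\{1,\dots,K\}$ and the last of them is $i$.
\end{definition}

\begin{theorem}\label{gf}
The generating function for partitions of type $(K,m,i)$ is $q^{m-i}\big(G(q^2;q^4)^{-1}\big)_{mi}$. The generating function for those with distinct parts is
\[
q^{(i-m)(2i-2m-1)}\,\chi_{m,2i-1}(q^4).
\]
\end{theorem}

\begin{proof}
Let $\Delta=\operatorname{diag}(q,\dots,q^K)$. Then $\Delta U\Delta^{-1}=q^{-1}U$ and $\Delta D\Delta^{-1}=qD$. Hence
\begin{align*}
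\Delta\,G(q^2;q^4)^{-1}\Delta^{-1}&=\cdots(I-q^5U)^{-1}(I-q^3D)^{-1}(I-qU)^{-1},\\
\Delta\,G(-q^2;q^4)\,\Delta^{-1}&=(I+qU)(I+q^3D)(I+q^5U)\cdots .
\end{align*}
Read a word in $U$ and $D$ as a walk with steps $+1$ and $-1$. Its $(m,i)$ entry is $1$ if the walk leads from $m$ to $i$ within $\{1,\dots,K\}$, and $0$ otherwise. This gives the first claim.

The second product lists distinct parts in increasing order. Reverse each walk and reflect it by $j\mapsto\ell-j$. The partitions of type $(K,m,i)$ are then counted by the $(\ell-i,\ell-m)$ entry. By \eqref{Gchi}, that entry is $q^{m-i+2(i-m)^2}\chi_{\ell-m,2\ell-2i}(q^4)$. Finally, $\chi_{\ell-m,2\ell-2i}=\chi_{m,2i-1}$.
\end{proof}

\begin{corollary}\label{qptn}
Let $m\ge1$ and $1\le i\le3m-1$, and put $N=6m-1$ and $j=2i-1$.
\begin{itemize}
\item Let $\mathcal A(n)$ count the partitions of $4n+(i-m)(2i-2m-1)$ into distinct odd parts that have type $(3m-1,m,i)$.
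\item Let $\mathcal B(n)$ count the partitions of $n$ into parts $\not\equiv0,\pm mj\pmod{2mN}$ and $\not\equiv2m(N\pm j)\pmod{4mN}$.
\end{itemize}
Then $\mathcal A(n)=\mathcal B(n)$ for all $n\ge0$.
\end{corollary}

\begin{proof}
For $\ell=3m$, a comparison of \eqref{chi} with \eqref{QPI} gives $\chi_{m,j}(q)=\Omega(q^{2mN},q^{mj})/(q)_\infty$. The excluded residue classes are distinct, because $j$ is odd and $0<j<N$. Now apply Theorem \ref{gf}.
\end{proof}

The case $m=1$ interprets Slater's (94) and (99). It is a form of Andrews' partitions with alternating parity \cite{A84}. A different partition model for the series \eqref{chi}, by hook differences, is due to Andrews, Baxter, Bressoud, Burge, Forrester and Viennot \cite{six}.

Repeated parts lead to (80)--(82). For example, Slater's (81) states that $S_{81}(q)=(-q)_\infty\Omega(q^7,q)/(q)_\infty$. With Proposition \ref{K3} and Theorem \ref{gf}, this gives the following.

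\begin{corollary}
The partitions of $4n$ of type $(3,2,2)$ are equinumerous with the overpartitions of $n$ whose nonoverlined parts are $\equiv\pm2,\pm3,\pm4\pmod{14}$.
\end{corollary}

\section{Conclusion}\label{concl}
The two obstacles named in \cite{S07} are of different natures. The overpartition case needs no new kind of pair, because \eqref{gamma} turns $\rho_1$ and $\rho_2$ into further well-poised parameters. The quintuple products need further solutions of the $q$-difference equations, beyond the one that is a power series in the Bailey parameter.

Three limitations should be stated. First, for the eleven entries (80)--(82), (107), (109), (110), (117)--(119), (124) and (125), the variable $x$ is not the parameter of the Bailey pair, and we make no claim that it can be. Second, Theorem \ref{second} solves only the standard system completely. For the other systems we have shown closure and exhibited solutions. Third, the partition results do not address Sills's question of a combinatorial meaning for his two-variable series with $e>1$.

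\end{document}
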